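\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{physics}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Multi-player Decision Making with Entangled Photons beyond the Classical Regret Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum interference of photons can keep two players of the Competitive Multi-Armed Bandit (CMAB) problem from selecting the same option. We propose a system based on the Orbital Angular Momentum (OAM) of photons that works for any number of players and options, and we prove that its performance is classically unattainable without communication. The players only make local measurements on a fixed antisymmetric state. For $T$ plays and any chosen $w\ge T^{-1/6}$, the regret is at most of order $\sqrt T$ in every environment, and at most of order $w^{-3}$ whenever the reward gap is at least $w$, up to logarithmic factors. A classical method whose regret is $o(\sqrt T)$ at such gaps must have a worst-case regret of order $\sqrt T/w$. With probability $1-O(\sqrt w)$, no conflict occurs in the entire run. For two players, we show that some risk of conflict is necessary for this advantage. If failed trials may be announced and discarded, the system becomes exactly conflict-free with the same regret bounds.
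\end{abstract}

\maketitle

\section{Introduction}
Learning by trial and error has a price, because every trial spent on a poor option is lost for a good one. The Multi-Armed Bandit (MAB) problem \cite{Robbins} isolates this feature of reinforcement learning \cite{Sutton}. A player repeatedly selects one of several arms with unknown reward probabilities. Performance is measured by the regret, the reward lost in comparison with a player who knows these probabilities.

In the Competitive Multi-Armed Bandit (CMAB) problem, $M$ players use the same $N$ arms, and reward is lost when their selections conflict. Channel selection in wireless networks is the standard example \cite{Lai}. If conflicts can be noticed, players can provoke them to exchange messages, and the regret after $T$ steps can be made logarithmic in $T$ \cite{SIC,Huang}. Without any communication, the problem is harder. Bubeck, Budzinski and Sellke \cite{BB,BBS} used shared random numbers to obtain a regret of $O(MN^{11/2}\sqrt{T\ln T})$. Liu and Sellke \cite{LS} proved that doing better in easy environments forces a larger regret in difficult ones. They determined this trade-off up to factors polynomial in $N$ and $\ln T$, so little room for classical improvement remains.

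Light offers other ways to coordinate. Chauvet \textit{et al.}\ \cite{Chauvet} used a polarization singlet for two players and two arms. Interference of photons with Orbital Angular Momentum (OAM) extended conflict avoidance to more arms \cite{Amakasu,Shinkawa}, and quantum walks with a jointly acting coin have been studied for three players \cite{Shiratori}. Entanglement has also been found to help in other coordination tasks \cite{Wehner,Gardiner}.

Our starting point is the method of Konaka \textit{et al.}\ \cite{Konaka}, in which two players encode their preferences in OAM amplitudes. It handles any number of arms and outperforms Ref.~\cite{Amakasu} in simulations. However, it is limited to two players and has no proven regret bound. At least half of the photon pairs are discarded, and sometimes many more. Moreover, the interferometer transmits information. When the interfering states are orthogonal, each player's output distribution is the average of the two preferences, so each player can learn the preference of the other. It therefore remained unclear whether photons can lower the regret when communication is truly absent.

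In this work, we show that they can, for all $N>M\ge2$. The idea is visible with two players and three arms. Let the best pair of arms change from $\{1,2\}$ to $\{2,3\}$, to $\{3,1\}$ and back, with only one player moving at a time. At the end, the players have exchanged their arms. A classical rule must therefore contain a jump \cite{BB,LS}, and an estimation error $\delta$ puts the players on opposite sides of it with probability of order $\delta$. Players who share a singlet can exchange roles gradually by rotating their measurement bases, and then conflict with probability of order $\delta^2$. This is the mechanism of the chained Bell inequalities and the odd-cycle game \cite{BC,CHTW}. As $\delta\sim t^{-1/2}$ at step $t$, it turns $\sqrt T$ into $\ln T$.

The main difficulty in using this mechanism is that poor arms are rarely sampled, so the rotation must not depend on their estimates. We construct a rule with this property. To our knowledge, it gives the first proof that entanglement lowers the regret of the CMAB problem below the classical limit.

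\section{Proposed system}
\subsection{Formulation of the CMAB problem}
Let $T\ge N>M\ge2$. At each step $t=1,\dots,T$, Player $m$ selects an arm $n_m(t)$ and observes a Bernoulli variable with unknown mean $\mu_{n_m(t)}$. Players on the same arm share one reward. With the means sorted as $\mu_{(1)}\ge\dots\ge\mu_{(N)}$, the regret is
\begin{align}
\mathrm{Regret}(T)=T\sum_{i=1}^M\mu_{(i)}-\mathbb E\sum_{t=1}^T\sum_{n\in\mathcal N(t)}\mu_n,
\end{align}
where $\mathcal N(t)$ is the set of arms selected at step $t$. For $M=2$, this is the regret of Ref.~\cite{Konaka}.

To exclude communication, we assume as in Refs.~\cite{BB,LS} that conflicts leave no trace in the observations. Players on the same arm observe independent Bernoulli variables and do not see their shares. Only our lower bounds need this assumption. The upper bounds also hold if such players see a common outcome, or if a conflict destroys the reward.

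In a \emph{classical protocol}, each player acts on its own observations and on private and shared random numbers. In a \emph{quantum protocol}, the players also hold parts of a quantum state prepared independently of the game, and each operates only on its own part.

The difficulty of an environment is described by the gap $\Delta=\mu_{(M)}-\mu_{(M+1)}$. We define
\begin{align}
R_T(w)=\sup_{\bm\mu:\,\Delta\ge w}\mathrm{Regret}(T),
\end{align}
so that $R_T(0)$ is the worst-case regret.

\subsection{Encoding decisions into OAM measurements}
At each step, a source sends one photon to each player in the totally antisymmetric state \cite{Cabello}
\begin{align}
\ket\Psi=\frac1{\sqrt{M!}}\sum_{\sigma}\mathrm{sgn}(\sigma)\ket{\sigma(1)}\otimes\dots\otimes\ket{\sigma(M)}.
\end{align}
Here $\sigma$ runs over the permutations of $M$ OAM modes, whose number does not grow with $N$. For $M=2$, the apparatus of Ref.~\cite{Konaka} with the fixed inputs $\ket1$ and $\ket{-2}$ yields this state, up to mode labels, whenever the photons separate. Optical schemes for larger $M$ are proposed in Refs.~\cite{Goyal,Piccolini}. Failed preparations do not depend on the players' data and so transmit nothing about them.

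Player $m$ chooses an $M\times M$ unitary $U_m$ and a \emph{list} $f_m=(f_m(1),\dots,f_m(M))$ of distinct arms. The player applies $U_m$ to the photon, measures its OAM $j_m$, and selects the arm $f_m(j_m)$ in \emph{slot} $j_m$ of the list.

\subsection{Formulation of output probabilities}
Each photon of $\ket\Psi$ is maximally mixed. A player therefore selects each listed arm with probability exactly $1/M$, whatever the others do. The discrepancy between desired and output probabilities found in Ref.~\cite{Konaka} does not arise.

Any two photons are in the uniform mixture of the states $(\ket{ij}-\ket{ji})/\sqrt2$. This mixture equals $(1-\mathrm{SWAP})/[M(M-1)]$, and hence
\begin{align}
\Pr(j_m=j_{m'})=\sum_{j=1}^M\frac{1-|\langle j|U_mU_{m'}^\dagger|j\rangle|^2}{M(M-1)}.
\end{align}
Unit vectors satisfy $1-|\langle a|b\rangle|^2\le\|a-b\|^2$. Summing over pairs of players gives, in the operator norm,
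\begin{align}
\Pr(\text{two slots coincide})\le\frac M2\max_{m,m'}\|U_m-U_{m'}\|^2.\label{conflict}
\end{align}

This suggests two modes of operation. In the \emph{list mode}, all players use $U_m=1$ and receive distinct slots. Two lists that differ in at most one slot never hold the same arm in different slots, because they agree in at least one of any two slots. Thus no conflict occurs while the lists are this close. In the \emph{rotation mode}, all players use the same list, and the conflict probability is quadratic in the mismatch of their unitaries.

\subsection{Updating the lists of arms}\label{sec:lists}
The list mode adapts the random thresholds and compatible neighboring assignments of Ref.~\cite{BBS}. The players share independent thresholds $\tau_\ell$, uniform on $[2^{-\ell},2^{1-\ell}]$ for $\ell=1,\dots,L$. They also share an independent, uniformly random ordering $\pi_t$ of the arms for each step. All parameter values are given in Sec.~\ref{sec:settings}.

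We first describe the path that players who knew $\bm\mu$ would follow. Put $z_n=\mu_n-\mu_{(M)}$ and $\zeta_\ell=(-1)^{\ell+1}$. \emph{Node} $\ell$ of the path consists of a sequence $A_\ell$ of accepted arms and a set $B_\ell$ of undecided arms. At node 0, all arms are undecided. At level $\ell$, the arms with $\zeta_\ell z_n>\tau_\ell$ leave $B_{\ell-1}$. For odd $\ell$, they are appended to $A_{\ell-1}$ in index order. For even $\ell$, they are discarded. A node \emph{has a spare arm} if $|A_\ell|+|B_\ell|>M$. The path ends at the first node without a spare arm, or at node $L$.

Accepted arms have $z_n>0$ and discarded arms have $z_n<0$. Therefore $A_\ell$ and the best $M-|A_\ell|$ arms of $B_\ell$ form an optimal set. The $(M-|A_\ell|)$th largest mean in $B_\ell$ is $\mu_{(M)}$, and the next is $\mu_{(M+1)}$ if there is a spare arm. The last two thresholds give
\begin{align}
\max_{n,n'\in B_\ell}|\mu_n-\mu_{n'}|\le6\cdot2^{-\ell},\label{diam}
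\end{align}
which is trivial for $\ell\le1$.

At step $t$, the list of node $\ell$ is $A_\ell$ followed by the first $M-|A_\ell|$ arms of $B_\ell$ in the ordering $\pi_t$. If there is no spare arm, $B_\ell$ is written in index order instead.

The list of node $\ell-1$ is turned into that of node $\ell$ by treating the slots from left to right. If the arm required in the current slot sits in a later slot, we first replace it there by the lowest-numbered unused arm of $B_{\ell-1}$. Such an arm exists because node $\ell-1$ has a spare arm. We then write the required arm into the current slot. With idle moves added, this takes exactly $D=2M$ moves, each changing at most one slot. We obtain a chain of lists in which position $\ell D$ is node $\ell$. From that position on, every list starts with $A_\ell$ and continues with arms of $B_\ell$.

The players follow this chain using their own empirical means $\hat\mu_{m,n}$, set to 0 for unobserved arms. Time is divided into periods $k=0,1,\dots$, where period $k$ ends at step $t_k$. Positions and estimates are updated only between periods, and all players start at node 0. At the end of period $k$, a player at a nonfinal node $\ell-1$ computes $\hat z_n$ by subtracting from $\hat\mu_{m,n}$ the $(M-|A_{\ell-1}|)$th largest estimate in $B_{\ell-1}$. The player then applies the \emph{level test}
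\begin{align}
\min_{n\in B_{\ell-1}}|\zeta_\ell\hat z_n-\tau_\ell|>\varepsilon_k.\label{leveltest}
\end{align}
If the test fails, the player stays. Otherwise, the player forms $A_\ell$ and $B_\ell$ from $\hat z$ and advances by one position in each of the next $D$ periods.

\subsection{Rotation of the measurement bases}
In the list mode, players may wait a long time at a threshold that concerns only the order of the best arms. The rotation mode removes this waiting.

Fix an even level $\ell^*$ and put $\tau^*=\tau_{\ell^*}$. At the end of each period $k$, before any level test, a player whose latest sets $A,B$ have a spare arm applies the \emph{gap test}
\begin{align}
\hat\Delta-\tau^*>\varepsilon_k.\label{gaptest}
\end{align}
Here $\hat\Delta$ is the difference between the $(M-|A|)$th and the next largest estimate in $B$. Suppose that this test is first passed at the end of period $\kappa$. The player records the set $S$ formed by $A$ and the $M-|A|$ empirically best arms of $B$. The player continues in the list mode for $\Lambda=DL$ more periods and uses the rotation mode in all periods after $\kappa+\Lambda$.

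In the rotation mode, the list is $S$ in index order, $s_1<\dots<s_M$. To define the unitary, let $\bm x\in\mathbb R^S$. Label each $n\in S$ with the smallest odd $\ell<\ell^*$ such that
\begin{align}
x_n-\min_{n'\in S}x_{n'}>\tau_\ell,
\end{align}
or with $\ell^*$ if there is none. Let $F(\bm x)$ be the list that sorts $S$ by label and then by index. If the path of Sec.~\ref{sec:lists} loses its last spare arm at level $\ell^*$, its final list is exactly $F(\bm\mu)$. Importantly, $F$ involves only the arms of $S$, which can be sampled without regret.

Let $\Pi(\bm x)$ be the permutation matrix that maps $\ket j$ to $\ket i$ when slot $j$ of $F(\bm x)$ holds $s_i$. Using $U=\Pi(\bm x)$ in the rotation mode is equivalent to using $F(\bm x)$ in the list mode. Write $\Pi(\bm x)=\mathrm e^{\mathrm iH(\bm x)}$ with $H(\bm x)$ Hermitian and of spectrum in $(-\pi,\pi]$. We smooth the jumps of $\Pi$ over a width $\rho$ by setting
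\begin{align}
U(\bm x)=\exp\bigl(\mathrm i\,\mathbb E_{\bm\xi}H(\bm x+\rho\bm\xi)\bigr),
\end{align}
where $\bm\xi$ is uniform on $[-1,1]^S$. Player $m$ uses $U_m=U(\hat{\bm\mu}_m)$.

The densities of $\bm x+\rho\bm\xi$ and $\bm x'+\rho\bm\xi$ differ by at most $\|\bm x-\bm x'\|_1/\rho$ in $L^1$. Since $\|H\|\le\pi$ and $\|\mathrm e^{\mathrm iH}-\mathrm e^{\mathrm iH'}\|\le\|H-H'\|$, we obtain
\begin{align}
\|U(\bm x)-U(\bm x')\|\le\frac\pi\rho\|\bm x-\bm x'\|_1.\label{lipschitz}
\end{align}

\section{Theoretical analysis}
\subsection{Settings of the analysis}\label{sec:settings}
The protocol has two hyperparameters: a gap scale $w\in[1/T,1]$ and a tolerance $\alpha\in(0,\sqrt w\,]$. Neither is an assumption about the environment. Let $\ell^*$ be the even integer for which $v=2^{-\ell^*}$ lies in $(w/16,w/4]$. We set
\begin{align}
\begin{aligned}
L&=4+\lceil\log_2T\rceil,&\gamma&=1+1/(4\Lambda),\\
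Q&=12(40\Lambda)^2MN\ln T,&\rho&=\alpha^2v,\\
T_0&=\lceil4Q/(\alpha v)^2\rceil,&t_k&=\lceil\gamma^kT_0\rceil,\\
\varepsilon_k&=\sqrt{Q/(\gamma^kT_0)},&\delta_k&=\varepsilon_k/(40\Lambda).
\end{aligned}
\end{align}
In particular, $\ell^*\le L$, $\varepsilon_0\le\alpha v/2$ and $Q=O(M^3N\ln^3T)$. The source, unitaries and detectors are taken to be ideal.

\subsection{Results}
Our main result is proved in Appendix~\ref{app:upper}. The constants implied in it are absolute.

\begin{theorem}\label{thm:upper}
Let $W=M^5N^2(\ln T)^4/(\alpha w)^2$. The proposed quantum protocol satisfies both
\begin{align}
R_T(w)&=O(W),\\
R_T(0)&=O\bigl(M^{5/2}N^{3/2}\sqrt T(\ln T)^{5/2}+W\bigr).
\end{align}
In every environment, the probability that any conflict occurs during the $T$ steps is at most $6N\alpha+3T^{-3}$.
\end{theorem}

We compare this with the classical limit. The following inequality is a form of the trade-off discovered by Liu and Sellke \cite{LS}. Their model gives conflicting players no reward, so Appendix~\ref{app:lower} provides a short proof for shared rewards.

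\begin{theorem}\label{thm:classical}
For $T^{-1/2}\le w\le1$, every classical protocol satisfies
\begin{align}
R_T(w)+wR_T(0)\ge\sqrt T/3000.\label{bell}
\end{align}
\end{theorem}

Equation~\eqref{bell} plays the role of a Bell inequality for the regret. Fix $M$ and $N$, take $\alpha=\sqrt w$, and let $\tilde O$ hide powers of $\ln T$. For $w=T^{-a}$ with $0<a<1/6$, Theorem~\ref{thm:upper} gives
\begin{align}
R_T(w)=\tilde O(T^{3a}),\qquad R_T(0)=\tilde O(T^{1/2}).
\end{align}
This violates Eq.~\eqref{bell} by a power of $T$. A classical protocol that matches the first bound has $R_T(0)=\Omega(T^{1/2+a})$, and one that matches the second has $R_T(w)=\Omega(T^{1/2})$.

For $w=(\ln T)^{-3}$, we obtain $R_T(w)=O((\ln T)^{13})$ and $R_T(0)=O(\sqrt T(\ln T)^{5/2})$. Every classical protocol with this worst-case bound, including that of Ref.~\cite{BBS}, has $R_T(w)=\Omega(\sqrt T)$. TABLE~\ref{table} summarizes the comparison.

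\begin{table*}[t]
\caption{Proven guarantees for fixed $M$ and $N$, with $T^{-1/6}\le w\le1$ and $\alpha=\sqrt w$. The last column gives the probability of at least one conflict in the whole run.}
\label{table}
\renewcommand\arraystretch{1.4}
\begin{tabular}{lccccc}
\hline\hline
Method&Players&Information transfer&$R_T(w)$&$R_T(0)$&Conflict\\
\hline
OAM interference \cite{Konaka}&2&yes&no bound given&no bound given&0\\
Classical \cite{BBS}&any&no&$\tilde O(\sqrt T)$&$\tilde O(\sqrt T)$&$\le1/T$\\
Classical \cite{LS}&any&no&$\tilde O(1/w)$&$\tilde O(\sqrt T/w)$&$\le1/T$\\
Theorem~\ref{thm:upper}&any&no&$\tilde O(1/w^3)$&$\tilde O(\sqrt T)$&$O(\sqrt w)$\\
Corollary~\ref{cor}&any&failure flag&$\tilde O(1/w^3)$&$\tilde O(\sqrt T)$&0\\
\hline\hline
\end{tabular}
\end{table*}

Unlike the method of Ref.~\cite{Konaka}, the proposed protocol leaves a small probability of conflict. For two players, Appendix~\ref{app:lower} shows that no choice of state or measurements can remove it and keep the advantage.

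\begin{theorem}\label{thm:quantum}
Consider any quantum protocol with $M=2$. Let $C_T$ be the supremum, over environments, of the expected number of steps with a conflict. There is an absolute constant $c>0$ such that, for all sufficiently large $T$ and $T^{-1/2}\le w\le r\le1/2$,
\begin{align}
R_T(w)+\frac wrR_T(0)+r\sqrt{TC_T}\ge c\sqrt{\frac T{\ln T}}.\label{qlimit}
\end{align}
\end{theorem}

With $C_T=0$ and $r=1/2$, this is Eq.~\eqref{bell} up to a factor of order $\sqrt{\ln T}$. A two-player system that is exactly conflict-free and violates Eq.~\eqref{bell} by a power of $T$ must therefore transfer information.

The system of Ref.~\cite{Konaka} does transfer information, since a central element receives both photons and failed trials are discarded. If a central element is allowed here as well, one bit per step is enough.

\begin{corollary}\label{cor}
Suppose that, before the arms are played, a common flag announces whether two selections coincide. In a flagged step, let Player $m$ select the $m$th arm of a fresh shared random ordering. Then conflicts never occur, and the regret bounds of Theorem~\ref{thm:upper} remain valid. The probability that the flag is ever raised is at most $6N\alpha+3T^{-3}$.
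\end{corollary}

This version extends exactly conflict-free selection to any number of players, and no step has to be repeated because of the players' settings. The quantum advantage is claimed only for the version without the flag.

\section{Conclusion}
We have proposed an OAM-based method for the CMAB problem with any number of players and arms. The players encode their estimates in local measurement bases, so the photons transmit no information between them. The method combines a worst-case regret of order $\sqrt T$, up to logarithmic factors, with a much smaller regret in environments with a clear gap. No classical protocol without communication achieves both.

Several limitations remain. The bounds are asymptotic and their constants are large, so we make no claim about the horizon $T=10^4$ simulated in Ref.~\cite{Konaka}. Optical errors that cause conflicts at a fixed rate would add a term linear in $T$, and preparing $\ket\Psi$ for large $M$ is demanding. The classical limit applies only when conflicts cannot be used as messages. Finally, we have not shown that the exponent in $w^{-3}$ is optimal. Determining the full quantum counterpart of the trade-off in Ref.~\cite{LS} is a natural next step.

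\appendix

\section{Derivation of the regret bounds}\label{app:upper}
\subsection{Accuracy of the estimates}
Call a step \emph{useful} for $(m,n)$ if Player $m$ selects Arm $n$ with probability at least $1/(MN)$, given the thresholds and the past. Let $\mathcal G$ be the event that the following statements hold for all $m,n$ and all counts $s,b$ reached in the run.
\begin{enumerate}
\item The mean of the first $s$ observations of Arm $n$ by Player $m$ is within $\sqrt{3\ln T/s}$ of $\mu_n$.
\item If $b\ge48MN\ln T$, the first $b$ useful steps contain at least $b/(2MN)$ such observations.
\end{enumerate}
For fixed indices, the Hoeffding and Chernoff bounds give failure probabilities of at most $2T^{-6}$ and $T^{-6}$. Since $MNT\le T^3$, the event $\mathcal G$ fails with probability at most $3T^{-3}$. This contributes at most $3M/T^2$ to the regret, and we work on $\mathcal G$ from now on.

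We show two facts together by induction on $k$. First, at the end of period $k$,
\begin{align}
|\hat\mu_{m,n}-\mu_n|\le\delta_k\label{accuracy}
\end{align}
for all $n\in A\cup B$ in the list mode and all $n\in S$ in the rotation mode. Second, all sets formed by the players are correct.

For these arms, every earlier step at a node or in the rotation mode was useful. A player spends at most $\Lambda-1$ periods between nodes, and each period $1,\dots,k$ has at most $t_k/(4\Lambda)+1$ steps. Even $\Lambda$ such periods contain at most $t_k/4+\Lambda\le t_k/2$ steps. There are thus at least $t_k/2\ge48MN\ln T$ useful steps and at least $t_k/(4MN)$ observations. This gives Eq.~\eqref{accuracy}.

Order statistics then have errors of at most $\delta_k$. Hence $\hat z_n$ and $\hat\Delta$ have errors of at most $2\delta_k<\varepsilon_k$. A passed level test therefore gives the true $A_\ell$ and $B_\ell$. A passed gap test implies that $\Delta>\tau^*$ and that $S$ is the set of the $M$ best arms, which are never discarded. This completes the induction.

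\subsection{Timing of the tests}
The \emph{margin} of a test is the left side of Eq.~\eqref{leveltest} or \eqref{gaptest} evaluated at the true means. For $y>0$, define
\begin{align}
k(y)=\min\{k\ge0:y>\varepsilon_k-2\delta_k\}.
\end{align}
Since $[(40\Lambda+2)/(40\Lambda-2)]^2\le\gamma$, we have $\varepsilon_{k+1}+2\delta_{k+1}\le\varepsilon_k-2\delta_k$. A test with margin $y$ thus fails for all $k<k(y)$ and passes for all $k>k(y)$.

If $k(y)\ge1$, then $\gamma^{k(y)-1}T_0<Q/y^2$. As $\gamma^{\Lambda+2}\le\sqrt{\mathrm e}$, in all cases the number of steps played up to the end of period $k(y)+\Lambda+1$ is at most
\begin{align}
\Theta(y)=2T_0+\min(T,2Q/y^2).
\end{align}

Let $y_\ell$ be the margin of level test $\ell$. Put $d_1=k(y_1)$ and $d_{\ell+1}=\max\{d_\ell+D,k(y_{\ell+1})\}$. By induction, every player still in the list mode passes test $\ell$ at the end of period $d_\ell$ or $d_\ell+1$. In period $k$, all their positions therefore lie between $p(k-1)$ and $p(k)$, where
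\begin{align}
p(k)=\sum_\ell\min\{D,\max(0,k-d_\ell)\}.
\end{align}
Because $p(k)-p(k-1)\le1$, their lists differ in at most one slot, and they never conflict with each other. Moreover, they are all at or beyond node $\ell$ in every period
\begin{align}
k>\max_{j\le\ell}k(y_j)+\Lambda.\label{arrival}
\end{align}

The margin of the gap test is $y^*=\Delta-\tau^*$. If $y^*\le0$, nobody leaves the list mode. If $y^*>0$, the last spare arm is discarded at an even level $\ell\le\ell^*$. Passing that level test implies $\hat\Delta>\tau_\ell+\varepsilon_k\ge\tau^*+\varepsilon_k$. Hence the gap test stays available until it is passed, and every player has $\kappa\in\{k(y^*),k(y^*)+1\}$.

The two modes can therefore coexist only in period $k(y^*)+\Lambda+1$, which we then call the \emph{mixed period}. If $y^*>2\varepsilon_0$, all players have $\kappa=0$ and there is no mixed period. This is the case whenever $\Delta\ge3v$, apart from an event of probability zero.

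\subsection{Periods in the list mode}
Let $\eta_\ell=\min_{1\le n\le N}|\zeta_\ell z_n-\tau_\ell|$, so that $\eta_\ell\le y_\ell$, and let $\eta=\min_{\ell<\ell^*}\eta_\ell$. Since the thresholds are uniform,
\begin{align}
\Pr(\eta_\ell\le y)\le2N2^\ell y,\qquad\Pr(\eta\le y)\le\frac{2Ny}v.\label{small}
\end{align}
Note that $\eta$ is independent of $\tau^*$. Using $\int_0^\infty\min(T,2Q/y^2)\,\mathrm dy=2\sqrt{2QT}$ and the monotonicity of the integrand, we find
\begin{align}
\mathbb E\,\Theta(\eta_\ell)\le2T_0+4N2^\ell\sqrt{2QT}.
\end{align}

Consider the steps at which all players are in the list mode. If all have reached node $\ell-1$ but not all have reached node $\ell$, a step costs at most $12M2^{-\ell}$ by Eq.~\eqref{diam}. By Eq.~\eqref{arrival}, there are at most $\sum_{j\le\ell}\Theta(\eta_j)$ such steps. Once all players are at the final node, a step costs either nothing or at most $6M2^{-L}\le M/T$. The expected regret of these steps is thus at most
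\begin{align}
&M+24M\sum_{j=1}^L2^{-j}\,\mathbb E\,\Theta(\eta_j)\nonumber\\
&\qquad=O\bigl(MT_0+MNL\sqrt{QT}\bigr).\label{listcost}
\end{align}
If $\Delta\ge3v$, the list mode lasts only $t_\Lambda\le2T_0$ steps and costs at most $2MT_0$.

\subsection{Periods in the rotation mode}
Suppose that all players are in the rotation mode at a step $t$ of period $k$. They list the same optimal arms, so regret arises only from conflicts, each such step costing at most $M$. Their estimates have errors of at most $\delta=\delta_{k-1}$, and $t\le2\gamma^{k-1}T_0$ gives $\delta^2\le24MN\ln T/t$. This accuracy is an event of the past, so Eq.~\eqref{conflict} applies conditionally on it.

If $\eta>2(\delta+\rho)$, then $F(\hat{\bm\mu}_m+\rho\bm\xi)=F(\bm\mu)$ for all $m$ and $\bm\xi$. All players then use $\Pi(\bm\mu)$, and there is no conflict. Otherwise, Eqs.~\eqref{conflict} and \eqref{lipschitz} bound the conflict probability by $2\pi^2M^3\delta^2/\rho^2$. Averaging over the thresholds with Eq.~\eqref{small} gives at most
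\begin{align}
\frac{4N(\delta+\rho)}v\min\Bigl(1,\frac{2\pi^2M^3\delta^2}{\rho^2}\Bigr)\le\frac{16\pi^2M^3N\delta^2}{v\rho},
\end{align}
as one checks separately for $\delta\le\rho$ and $\delta>\rho$. Multiplying by $M$ and summing over $t$ gives an expected regret of
\begin{align}
O\bigl(M^5N^2(\ln T)^2/(\alpha v)^2\bigr).\label{rotcost}
\end{align}

\subsection{The mixed period}
A mixed period requires $\tau^*<\Delta<3v$. Even levels below $\ell^*$ have thresholds of at least $4v$, so the path ends at node $\ell^*$ with the list $F(\bm\mu)$. The margin at that level is $\min(y^*,\tau^*)$. Since $k(\tau^*)=0$, we have $k(y_{\ell^*})=k(y^*)$.

Suppose that $\eta>y^*+2\rho$. Then $k(y_j)\le k(y^*)$ for all $j\le\ell^*$. By Eq.~\eqref{arrival}, the players in the list mode use $F(\bm\mu)$ in the mixed period. The estimates of the other players have errors $\delta$ with $2\delta\le2\delta_{k(y^*)}\le y^*$. Thus $\eta>2(\delta+\rho)$, and these players use $\Pi(\bm\mu)$. The two choices are equivalent, so there is neither conflict nor regret.

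Otherwise, the mixed period costs at most $M\Theta(y^*)$. The variable $y^*$ has density at most $1/v$ and is independent of $\eta$. The expected cost is therefore at most
\begin{align}
&2MT_0+M\int_0^{2v}\frac{2N(y+2\rho)}{v^2}\min\Bigl(T,\frac{2Q}{y^2}\Bigr)\mathrm dy\nonumber\\
&\quad=O\Bigl(MT_0+\frac{MNQ\ln T}{v^2}+MN\sqrt{QT}\Bigr),\label{mixcost}
\end{align}
where we used $\rho/v^2=\alpha^2/v<16$.

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor}}
If $\Delta\ge w\ge4v$, only $2MT_0$ and Eq.~\eqref{rotcost} contribute, and both are $O(W)$. For a general environment, the sum of Eqs.~\eqref{listcost}, \eqref{rotcost} and \eqref{mixcost} gives the bound on $R_T(0)$.

If $\eta>2\varepsilon_0+2\rho$, no conflict occurs while all players are in the rotation mode. None occurs in a mixed period either, because such a period requires $y^*\le2\varepsilon_0$. By Eq.~\eqref{small}, this condition on $\eta$ fails with probability at most $2N(\alpha+2\alpha^2)\le6N\alpha$. Adding the failure probability of $\mathcal G$ proves Theorem~\ref{thm:upper}.

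For Corollary~\ref{cor}, a flagged step replaces a step with a conflict and also costs at most $M$. Only the count of useful steps needs checking. On $\mathcal G$, no flag is raised while all players are in the list mode. The mixed period can be left out, since the derivation of Eq.~\eqref{accuracy} allows one extra period. In the rotation mode, let $q$ be the conditional probability of a flag. A player then selects each arm of $S$ with probability at least
\begin{align}
\max(0,1/M-q)+q/N\ge1/(MN).
\end{align}
These steps remain useful, and the rest of the argument is unchanged.

\section{Reward environments and derivation of the lower bounds}\label{app:lower}
\subsection{A closed loop of environments}
Following the idea of Refs.~\cite{BB,LS}, we use a closed loop of environments. Let $0<r\le1/2$. Arms $n=1,2,3$ have means $1/4+ru_n$, where $\bm u$ moves along the closed path with vertices
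\begin{align}
110\to010\to011\to001\to101\to100\to110.
\end{align}
Another $M-2$ arms have mean 1, and the rest have mean 0. We divide each edge into $J$ equal parts, which gives $6J$ environments. Neighbors differ by $h=r/J$ in one mean. The gap is $r$ times the median of the $u_n$, so at most $6(wJ/r+1)$ environments have $\Delta<w$.

Call an arm \emph{essential} if it has mean 1 or has $u_n=1$. A step costs at least $r$ if an essential arm is not selected, and at least $1/4$ if there is a conflict. We call $110$, $011$ and $101$ the \emph{corners}. Each of Arms 1, 2 and 3 is essential along the two edges that join two of the corners.

We may give each player in advance a private table of $T$ independent outcomes of every arm, from which its observations are read. The tables of different players are independent. For neighboring environments, the Kullback--Leibler divergence between the distributions of a table is at most $16Th^2/3$.

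\subsection{Proof of Theorem~\ref{thm:classical}}
Take $r=1/2$ and $J=\lceil4\sqrt T\rceil$. By Pinsker's inequality, neighboring table distributions are within $0.21$ in total variation. Fix a step $t$ and the shared random numbers, so that the players' selections are independent. Assume that, in every environment of the loop, each essential arm is selected by exactly one player with probability at least $0.9$.

For an essential arm, let $q_m$ be the probability that Player $m$ alone selects it, and let $P_i$ be the probability that exactly $i$ players do. Independence gives
\begin{align}
\sum_{m\ne m'}q_mq_{m'}=2P_0P_2\le0.005.
\end{align}
Hence $\max_mq_m\ge\sum_mq_m^2\ge0.9^2-0.005>0.8$. One player, the \emph{owner}, thus selects the arm with probability above $0.8$, and every other player does so with probability below $0.2$.

Different essential arms have different owners. Since $0.8-0.21>0.2$, an arm keeps its owner along the loop for as long as it stays essential. The arms of mean 1 therefore occupy the same $M-2$ players everywhere. The three corners force Arms 1, 2 and 3 to have pairwise different owners among the remaining two players, which is impossible.

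Some environment therefore has an expected regret of at least $1/40$ at step $t$. We sum over the environments and steps and average over the shared random numbers to obtain
\begin{align}
6JR_T(w)+6(2wJ+1)R_T(0)\ge T/40.
\end{align}
With $wJ\ge4$ and $J\le5\sqrt T$, this implies Eq.~\eqref{bell}.

\subsection{Proof of Theorem~\ref{thm:quantum}}
Take $J=\lceil6r\sqrt{T\ln T}\rceil$, and let $i,i'$ be neighboring environments. The log-likelihood ratio of a table is a sum of $T$ independent terms, each with range at most $16h/3$, and its mean under $i'$ is at most 1. By Hoeffding's inequality, it exceeds 2 with probability at most $T^{-2}$. Every function $\varphi$ of the table with values in $[0,1]$ therefore satisfies
\begin{align}
\mathbb E_{i'}\varphi\le\mathrm e^2\,\mathbb E_i\varphi+T^{-2}.\label{change}
\end{align}

Fix a step $t$. Let $\Gamma$ be the shared state, including any shared random numbers, and let $\Gamma_2=\Tr_1\Gamma$. Given its table, a player's operations up to step $t$ form one generalized measurement whose outcome is the selected arm. Let $E_n^i$ and $K_n^i$ be the measurement operators of Players 1 and 2 for Arm $n$, averaged over the tables in environment $i$. Define
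\begin{align}
\chi_n^i=\Tr_1[(E_n^i\otimes1)\Gamma].
\end{align}
Let $a_i$ be the probability that some essential arm is not selected, and let $c_i$ be the conflict probability.

Suppose that Arm $n$ is essential in both $i$ and $i'$, and put $K=K_n^i$. For $j\in\{i,i'\}$, Eq.~\eqref{change} applied to the table of Player 1 gives
\begin{align}
\Tr[\chi_n^jK]&\le\mathrm e^2c_i+T^{-2}=:c',\\
\Tr[(\Gamma_2-\chi_n^j)(1-K)]&\le\mathrm e^2a_i+T^{-2}=:a'.
\end{align}
Let $V=\sqrt{1-K}$. The gentle measurement lemma \cite{Winter,Ogawa} states that $\|\chi-V\chi V\|_1\le2\sqrt{\Tr[\chi K]}$ for $0\le K\le1$ and $\chi\ge0$ with $\Tr\chi\le1$. In addition, $V(\Gamma_2-\chi_n^j)V$ is positive with trace at most $a'$. Both $\chi_n^i$ and $\chi_n^{i'}$ thus lie within $2\sqrt{c'}+a'$ of $V\Gamma_2V$ in trace norm, so
\begin{align}
\|\chi_n^i-\chi_n^{i'}\|_1\le4\sqrt{c'}+2a'.
\end{align}

Put $Z=\sum_i(a_i+\sqrt{c_i}+1/T)$. Each $\chi_n$ then changes by $O(Z)$ between the two corners at which Arm $n$ is essential. At a corner $i$ with essential arms $n$ and $n'$, the operator $\Gamma_2-\chi_n^i-\chi_{n'}^i$ is positive. Its trace is the probability that Player 1 selects neither arm, which is at most $a_i$.

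Consequently, $\chi_1+\chi_2$, $\chi_2+\chi_3$ and $\chi_3+\chi_1$ all equal $\Gamma_2$ up to $O(Z)$. It follows that $\|2\chi_1^i-\Gamma_2\|_1=O(Z)$ at the corner $i=110$. However, exactly one player selects Arm 1 there with probability at least $1-a_i-c_i$, which gives
\begin{align}
\|2\chi_1^i-\Gamma_2\|_1&\ge\Tr[(2\chi_1^i-\Gamma_2)(1-2K_1^i)]\nonumber\\
&\ge1-2(a_i+c_i)\ge1-2Z.
\end{align}
Thus $Z$ is at least a positive absolute constant. Since $6J/T\to0$, we have $\sum_i(a_i+\sqrt{c_i})\ge c_0$ for large $T$, with an absolute $c_0>0$.

Finally, we average over $t$. The average of $a_i$ is at most the regret in environment $i$ divided by $rT$. By concavity, the average of $\sqrt{c_i}$ is at most $\sqrt{C_T/T}$. As $wJ/r\ge1$, we obtain
\begin{align}
6J\left[\frac{R_T(w)+(2w/r)R_T(0)}{rT}+\sqrt{\frac{C_T}T}\right]\ge c_0.
\end{align}
Inserting $J\le7r\sqrt{T\ln T}$ gives Eq.~\eqref{qlimit}.

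\end{document}
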